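\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\title{Integral quadratic Riemann-Roch formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HP}{\mathrm H\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KW}{\mathbf{KW}}
\newcommand{\kw}{\mathbf{kw}}
\newcommand{\HW}{\mathbf{HW}}
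\newcommand{\HL}{\mathbf{HW}\Lambda}
\newcommand{\sW}{\mathbf W}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\rH}{\mathrm H}
\newcommand{\CHt}{\widetilde{\mathrm{CH}}{}}
\newcommand{\CT}{\mathfrak{CT}}
\newcommand{\CTt}{\widetilde{\mathfrak{CT}}}
\newcommand{\thom}{\mathfrak t}
\newcommand{\fA}{\mathfrak A}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\bo}{bo}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsubsection*{Riemann-Roch formulas and torsion}

The Chern character and the Todd class have denominators, and these were understood early. Hirzebruch showed that the $m$-th Todd polynomial has denominator
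$$
T_m=\prod_p p^{\lfloor m/(p-1)\rfloor}
$$
(see \cite{Hir}), and Adams showed that the same integer turns the $m$-th component of the Chern character of connective K-theory into an integral class \cite{Ada61}. It is a separate question whether the Grothendieck-Riemann-Roch (GRR) formula remains true, torsion included, after the denominators have been cleared. Pappas proved that it does, for Chow groups in characteristic zero \cite{Pap}.

In the quadratic setting, K-theory and Chow groups are replaced by Grothendieck-Witt groups and Chow-Witt groups. They are linked by the Borel character of D\'eglise and Fasel \cite{DF23}, whose Witt part goes back to Ananyevskiy \cite{Ana17}. In \cite{DF24}, D\'eglise and Fasel prove a GRR formula for this character. They deduce a Hirzebruch-Riemann-Roch (HRR) formula for the quadratic Euler characteristic $\tilde\chi(X,V)\in\GW(k)$ of a symmetric or symplectic bundle $V$ on a smooth proper $k$-scheme $X$.

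These formulas are subject to two restrictions. First, the tangent bundle must carry a stable symplectic structure; in particular $X$ has even dimension and trivial canonical bundle. Secondly, the Borel character has rational coefficients, so that beyond the case of surfaces the HRR formula is an identity in $\GW(k)\otimes\QQ$. It computes the rank and the signatures of $\tilde\chi(X,V)$. When $k$ is not formally real, the group $\W(k)$ is torsion and only the classical formula is left.

We remove both restrictions. We construct an integral Borel character, we prove a GRR formula for all proper morphisms of smooth schemes, and we show that its denominators are optimal. Throughout, $k$ is an arbitrary field of characteristic different from $2$.

\subsubsection*{The integral Borel character}

Let $\alpha(n)$ be the sum of the binary digits of $n$, and put
$$
\nu(n)=4n-\alpha(n),\qquad \mu_n=2^{\nu(n)}\prod_{p\text{ odd}}p^{\lfloor 2n/(p-1)\rfloor}.
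$$
These integers $1,24,5760,967680,\dots$ are the denominators of the $\hat A$-polynomials. The elements $t_n=t^n/\mu_n$ span a subring $\Lambda$ of $\QQ[t]$. Let $\kw$ be the connective cover of the spectrum representing Balmer's Witt groups, with Bott element $\beta$. Let $\HW$ be the spectrum representing the cohomology of the Witt sheaf $\sW$, and let $\HL=\bigoplus_{n\geq 0}\HW[4n]\cdot t_n$.

\begin{thmi}[see Theorem \ref{thm:borel}]\label{thmi:borel}
There exists a morphism of ring spectra
$$
\bo=\sum_{n\geq 0}s_n\cdot t_n\colon\kw\longrightarrow\HL
$$
such that $\bo(\beta)=t$ and, for every symplectic bundle $U$ of rank $2$ with Borel class $x$,
$$
\bo([U])=\frac 2{\sqrt t}\sin\Big(\frac{\sqrt t\,x}2\Big).
$$
\end{thmi}

For a smooth $k$-scheme $X$, a line bundle $L$ and an integer $i\leq 3$, this gives operations
$$
s_n\colon\W^i(X,L)\longrightarrow\rH^{i+4n}(X,\sW(L))
$$
with no prime inverted. By periodicity, every Witt group is of this form. Rationally, $s_n/\mu_n$ is the $n$-th Witt component of the Borel character.

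The main point is the prime $2$. There we rely on the resolution of the $\eta$-periodic sphere by Bachmann and Hopkins \cite{BH}. They determine the additive structure of $\pi_*(\HW\otimes\kw)_{(2)}$, and they detect generators by iterating the operator $(\Psi^3-1)/\beta$. We combine their idea with the explicit Adams operation of Fasel and Haution \cite{FH} to obtain the products and the above sine series exactly, rather than up to units or torsion. The rational Borel character was obtained from formal ternary laws. We do not use them; for the information that they miss at $2$, see \cite{Hua}. At odd primes, the statement is a multiplicative form of the theorem of Adams quoted above (see also \cite{Smi}).

\subsubsection*{Riemann-Roch formulas without orientations}

Let $\fA_n=(-1)^n\mu_n\hat A_n$. It is a polynomial with integer coefficients:
$$
\fA_0=1,\qquad \fA_1=p_1,\qquad \fA_2=7p_1^2-4p_2,\quad\dots
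$$
We evaluate it on the Pontryagin classes $p_j(v)\in\rH^{4j}(X,\sW)$ of a virtual vector bundle $v$.

\begin{thmi}[see Theorem \ref{thm:GRR}]\label{thmi:GRR}
Let $f\colon X\to Y$ be a proper morphism of smooth $k$-schemes, of relative dimension $d$, with virtual tangent bundle $\tau_f$. Let $L$ be a line bundle on $Y$, and let $a\in\W^i(X,\omega_f\otimes f^*L)$ with $i\leq 3$ and $i-d\leq 3$. Then, in $\rH^{i-d+4n}(Y,\sW(L))$,
$$
s_n(f_*a)=\sum_{j=0}^n\frac{\mu_n}{\mu_j\mu_{n-j}}\,f_*\big(\fA_j(\tau_f)\cdot s_{n-j}(a)\big).
$$
\end{thmi}

With rational coefficients, this extends the GRR formula of \cite{DF24} in Chow-Witt groups to all such morphisms (Corollary \ref{cor:rational}). In characteristic zero, it combines with the theorem of Pappas to give an integral formula in Chow-Witt groups (Theorem \ref{thm:CW}). Over a point, we get a formula in every dimension.

\begin{thmi}[integral HRR formula, see Theorem \ref{thm:HRR}]\label{thmi:HRR}
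Let $X$ be a smooth proper $k$-scheme of dimension $4n+i$, with $0\leq i\leq 3$, and let $a\in\GW^i(X,\omega_X)$. Then, in $\W(k)$,
$$
\mu_n\cdot\tilde\chi(a)=\sum_{j=0}^n\frac{\mu_n}{\mu_j\mu_{n-j}}\deg\big(\fA_j(T_X)\cdot s_{n-j}(a)\big).
$$
\end{thmi}

The rank of $\tilde\chi(a)$ is given by the classical formula, so this computes $\mu_n\tilde\chi(a)$ in $\GW(k)$.

\subsubsection*{Optimality}

One would like a formula for $\tilde\chi(a)$ itself. There is none in terms of Borel classes, and the factor $\mu_n$ kills exactly what these classes fail to detect.

\begin{thmi}[see Theorem \ref{thm:sharp}]\label{thmi:sharp}
Let $X$ be a smooth projective $k$-scheme of dimension $4n+2$, with a rational point and a square root of $\omega_X$. Let $(V,V')$ run through the pairs of symplectic bundles on $X$ which have the same rank and the same Borel classes in $\CHt^*(X)$. Then the differences $\tilde\chi(X,V)-\tilde\chi(X,V')$ are exactly the elements of rank zero of $\GW(k)$ killed by $2^{\nu(n)}$.
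\end{thmi}

For instance, on an abelian variety of dimension $6$ over $\QQ$, the rank and the Borel classes of $V$ do not determine the discriminant of $\tilde\chi(X,V)$. We also show that no stable operation has a smaller denominator than $\mu_n$ (Proposition \ref{prop:stable}), and that in dimension $4n$ no universal polynomial formula has a smaller one (Proposition \ref{prop:4n}). We do not know the analogue of Theorem \ref{thmi:sharp} for arbitrary unstable characteristic classes of symmetric bundles.

\subsubsection*{Plan of the article}

Section 1 states the results that we use and the arithmetic of the ring $\Lambda$. Section 2 constructs the integral Borel character. Section 3 computes its Todd class and derives the GRR formulas. Section 4 treats the HRR formula and its optimality.

\section*{Notations}

Schemes are smooth, separated, equidimensional and of finite type over $k$. By the Jouanolou-Thomason trick, we may assume that they are affine when proving identities between characteristic classes. A ring spectrum is a commutative monoid in the homotopy category $\SH(k)$, and $\otimes$ is the smash product. For a morphism $f\colon X\to Y$, we put $\tau_f=T_X-f^*T_Y$ and $\omega_f=\det(\tau_f)^\vee$.

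We write $v_p$ for the $p$-adic valuation and $(-)_{(p)}$ for localization at $p$. We will often use that $\W(k)$ has no odd torsion, and that an element of $\GW(k)$ is determined by its rank and its Witt class \cite{Lam}. The $j$-th Newton polynomial, which expresses the $j$-th power sum in terms of the elementary symmetric functions, is denoted by $N_j$.

\section{Witt theories and their characteristic classes}

\subsection{Recollections on $\eta$-periodic spectra}

\begin{num}\label{num:spectra}
Let $\KO$ be the hermitian K-theory spectrum, $\gamma\in\GW^4(k)$ its periodicity element, and $\beta=\gamma^{-1}$. Put $\KW=\KO[\eta^{-1}]$ and, using the homotopy $t$-structure, $\kw=\KW_{\geq 0}$ and $\HW=\un[\eta^{-1}]_{\leq 0}$. We refer to \cite{BH} for these $E_\infty$-ring spectra, which are stable under extension of the base field. They are $\eta$-periodic, so we use a single grading, in which $\PP^1$ has dimension $1$.

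The homotopy sheaves of $\KW$, $\kw$ and $\HW$ are $\sW[\beta^{\pm 1}]$, $\sW[\beta]$ and $\sW$, with $\beta$ in degree $4$. Truncation is a ring morphism $s_0\colon\kw\to\HW$, and there is a cofibre sequence
\begin{equation}\label{eq:beta}
\kw[4]\xrightarrow{\ \beta\ }\kw\xrightarrow{\ s_0\ }\HW.
\end{equation}
The unit $\un[\eta^{-1}]\to\kw$ is an isomorphism on the $0$-th homotopy sheaf. Hence a morphism $\kw\to\HW$ is determined by the image of $1$, and the same holds after localizing at $2$.
\end{num}

\begin{num}\label{num:twists}
For an $\eta$-periodic spectrum $\E$, a virtual bundle $v$ and a line bundle $L$ on $X$, we put
$$
\E^i(X,v)=[\un_X,\E_X\otimes\Th(v)[i]],\qquad \E^i(X;L)=\E^{i-1}(X,L^\vee).
$$
Then $\KW^i(X;L)=\W^i(X,L)$ and $\HW^i(X;L)=\rH^i(X,\sW(L))$ (see \cite{Hor,LR}).

The cofibre of $\kw\to\KW$ has homotopy sheaves in degrees $\leq -4$, and the Thom spectrum of a virtual bundle of rank $0$ is connective. So $\kw^i(X,v)\to\KW^i(X,v)$ is bijective when $i+\operatorname{rk}(v)\leq 3$. In particular,
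\begin{equation}\label{eq:range}
\kw^i(X;L)=\W^i(X,L)\qquad\text{for }i\leq 3.
\end{equation}
\end{num}

\begin{thm}[{Bachmann-Hopkins, \cite[Th. 1.1]{BH}}]\label{thm:BH}
The unit map fits into a cofibre sequence
$$
\un[\eta^{-1}]_{(2)}\longrightarrow\kw_{(2)}\longrightarrow\kw_{(2)}[4].
$$
\end{thm}

We will not use the description of the second map. So we do not have to compare the Adams operation of \cite{BH} with the following one.

\begin{num}\textit{The third Adams operation}.
Let $U$ be the tautological symplectic bundle of rank $2$ on the quaternionic projective space $\HP^N$. We put
$$
u=[U]\in\W^2(\HP^N)=\kw^2(\HP^N),\qquad x=s_0(u)\in\rH^2(\HP^N,\sW).
$$
Both classes restrict to the suspension of $1$ on $\HP^1\simeq(\PP^1)^{\wedge 2}$.

Fasel and Haution construct a morphism of ring spectra $\Psi^3\colon\KO\to\KO[1/3]$ (see \cite[\S 5]{FH}, and the summary in \cite[\S 4.1]{DF24}). On $\GW^{2j}$ it equals $\omega(3)^{-j}\psi^3$. Here $\omega(3)$ has Witt class $-3\gamma$, and the unstable operation $\psi^3$ is a ring morphism such that $\psi^3(\gamma)=\gamma^3$ and $\psi^3(y)=y^3-3\gamma y$ for the class $y$ of a symplectic bundle of rank $2$. Invert $\eta$, localize at $2$ and take connective covers. We obtain a ring endomorphism $\Psi$ of $\kw_{(2)}$ such that
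\begin{equation}\label{eq:Adams}
\Psi(\beta)=9\beta,\qquad\Psi(u)=u-\tfrac 13\beta u^3.
\end{equation}
\end{num}

\subsection{Thom classes and Gysin maps}

\begin{num}\label{num:thom}
A (virtual) $\mathrm{SL}$-bundle is a (virtual) vector bundle with a trivialization of its determinant. The spectrum $\KO$ is $\mathrm{SL}$-oriented \cite{PWb}, and so is $\KW$. By \ref{num:twists}, the Thom classes lift uniquely to $\kw$. Applying $s_0$ gives the usual orientation of $\HW$, which we also use on $\HW$-algebras.

For each of these $\eta$-periodic spectra $\E$, a virtual $\mathrm{SL}$-bundle $w$ of rank $r$ has a Thom class $\thom^\E(w)\in\E^r(X,-w)$. It is compatible with pullbacks, isomorphisms and sums, and multiplication by it is an isomorphism $\E^i(X,v+w)\to\E^{i+r}(X,v)$ (see \cite[\S 3]{LR}, \cite[\S 1.2]{DF24}).

An $\mathrm{SL}$-bundle of rank $2$ is the same thing as a symplectic bundle of rank $2$. The Euler class of $U$ is $u$ in $\kw$ and $x$ in $\HW$.\footnote{Other conventions change both classes by the same sign. This has no effect on Proposition \ref{prop:todd}.} By \cite{PWa}, $\E^*((\HP^N)^r)$ is free over $\E^*(k)$, with basis the monomials of degree $\leq N$ in each of the $r$ Euler classes.
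\end{num}

\begin{num}\label{num:classes}\textit{Borel and Pontryagin classes}.
A symplectic bundle $V$ has Borel classes $b_j(V)\in\CHt^{2j}(X)$, and we use the same notation for their images in $\rH^{2j}(X,\sW)$; thus $b_1(U)=x$. After a pullback which is injective on $\rH^*(-,\sW)$, the bundle $V$ is an orthogonal sum of bundles $U_l$ of rank $2$, and the $b_j(V)$ are the elementary symmetric functions of the $b_1(U_l)$ \cite{PWa}.

The Pontryagin classes of an arbitrary vector bundle are $p_j(V)=(-1)^jb_{2j}(V\oplus V^\vee)\in\rH^{4j}(X,\sW)$. We use the following results of Ananyevskiy (\cite[\S 9]{Ana15}, \cite[\S 7]{Ana20}).
\begin{enumerate}
\item The total class $p=\sum_jp_j$ is multiplicative, hence defined on virtual bundles. One has $p(L)=1$ for a line bundle $L$, and $p(U)=1+x^2$.
\item After a pullback which is injective on $\rH^*(-,\sW)$, an $\mathrm{SL}$-bundle becomes a sum of $\mathrm{SL}$-bundles of rank $2$ and of at most one trivial line bundle.
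\end{enumerate}
\end{num}

\begin{num}\label{num:gysin}\textit{Gysin maps}.
Let $f\colon X\to Y$ be proper of relative dimension $d$. The fundamental class of \cite{DJK} gives maps $f_!\colon\E^i(X,\tau_f+f^*v)\to\E^i(Y,v)$, which are natural in the spectrum $\E$. Let $L$ be a line bundle on $Y$. Then
$$
w_f=(\omega_f\otimes f^*L)^\vee-\tau_f-f^*L^\vee
$$
is a virtual $\mathrm{SL}$-bundle of rank $-d$, and the pushforward is
\begin{equation}\label{eq:gysin}
f_*\colon\E^i(X;\omega_f\otimes f^*L)\longrightarrow\E^{i-d}(Y;L),\qquad f_*(a)=f_!\big(\thom^\E(w_f)\cdot a\big).
\end{equation}
The same definition applies to Grothendieck-Witt and Chow-Witt groups. No orientation of $f$ is required. For the comparison with the classical constructions, in particular with Grothendieck-Serre duality, see \cite{LR}.
\end{num}

\subsection{The ring of denominators}

\begin{num}
We give $t$ degree $4$, and let $\Lambda\subset\QQ[t]$ be the graded subgroup with basis $t_n=t^n/\mu_n$, $n\geq 0$. Put
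$$
\Theta(x)=\frac 2{\sqrt t}\sin\Big(\frac{\sqrt t\,x}2\Big)=\sum_{n\geq 0}\theta_nx^{2n+1},\qquad\theta_n=\frac{(-1)^nt^n}{4^n(2n+1)!}.
$$
Writing $p_j$ for the elementary symmetric functions of $x_1^2,x_2^2,\dots$, we define $\fA_n$ by
\begin{equation}\label{eq:A}
\prod_l\frac{x_l}{\Theta(x_l)}=\sum_{n\geq 0}\fA_n(p_1,\dots,p_n)\cdot t_n.
\end{equation}
Finally, let $\psi$ be the ring endomorphism $t\mapsto 9t$ of $\QQ[t]$, and let $D=(\psi-1)/t$.
\end{num}

\begin{lm}\label{lm:Lambda}
\begin{enumerate}
\item The group $\Lambda$ is the subring of $\QQ[t]$ generated by the $\theta_n$.
\item The map $D^n$ is a bijection from $\ZZ_{(2)}t_n$ onto $\ZZ_{(2)}$.
\item Applying $\psi$ to the coefficients of $\Theta$ gives $\Theta-\frac 13t\Theta^3$.
\item The coefficients of $\fA_n$ are integers with no common factor.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The function $\alpha$ is subadditive and the floor function is superadditive. So $\mu_i\mu_j$ divides $\mu_{i+j}$, and $\Lambda$ is a ring. Legendre's formula gives
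$$
v_2\big(4^n(2n+1)!\big)=\nu(n),\qquad v_p\big((2n+1)!\big)\leq 2n/(p-1).
$$
Hence $\theta_n\in\Lambda$, and $\theta_n$ generates $\ZZ_{(2)}t_n$. For an odd prime $p=2r+1$, write $n=ar+b$ with $0\leq b<r$. If $b>0$, then $p\geq 5$. It follows that $\theta_r^a\theta_1^b$ generates $\ZZ_{(p)}t_n$.

(2) We have $D^n(t^n)=\prod_{j=1}^n(9^j-1)$ and $v_2(9^j-1)=3+v_2(j)$. So the product has valuation $3n+v_2(n!)=\nu(n)$.

(3) This is the identity $\sin 3y=3\sin y-4\sin^3y$.

(4) By (1), the coefficients of $x/\Theta(x)$ generate the ring $\Lambda$. The coefficients of the left side of \eqref{eq:A} are all the monomials in these generators, so those of degree $4n$ span $\ZZ t_n$. It remains to note that the monomials in the $p_j$ form a $\ZZ$-basis of the symmetric functions in the $x_l^2$.
\end{proof}

\begin{df}
We let $\HL=\bigoplus_{n\geq 0}\HW[4n]\cdot t_n$ be the $\HW$-algebra with multiplication $t_it_j=\frac{\mu_{i+j}}{\mu_i\mu_j}t_{i+j}$.
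\end{df}

This sum is also a product, because $\rH^j(X,\sW)=0$ for $j>\dim X$.

\section{The integral Borel character}

\subsection{The prime $2$}

In this subsection we put $H=\HW_{(2)}$, $C=H\otimes\kw$ and $A=\pi_*(C)$. The next lemma is due to Bachmann and Hopkins. We recall how it follows from Theorem \ref{thm:BH}.

\begin{lm}\label{lm:free}
The $H$-module $C$ is isomorphic to $\bigoplus_{n\geq 0}H[4n]$. In particular, $A_{4n}$ is free of rank one over $\W(k)_{(2)}$ for $n\geq 0$, and $A$ vanishes in the other degrees.
\end{lm}

\begin{proof}
Tensoring with $H$, we get a cofibre sequence of $H$-modules $H\to C\to C[4]$. The first map has the retraction $H\otimes\kw\to H\otimes\HW\to H$. So $C\simeq H\oplus C[4]$. Iterating gives compatible splittings $C\simeq\bigoplus_{n<N}H[4n]\oplus C[4N]$. As $C$ is connective, the resulting map $\bigoplus_{n\geq 0}H[4n]\to C$ is an isomorphism on all homotopy sheaves.
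\end{proof}

\begin{num}
The ring $C^*(\HP^N)=A[x]/(x^{N+1})$ receives the class $u$ from $\kw$. For degree reasons,
\begin{equation}\label{eq:a}
u=\sum_{n\geq 0}a_nx^{2n+1},\qquad a_n\in A_{4n},
\end{equation}
with coefficients independent of $N$. Restriction to $\HP^1$ shows that $a_0=1$. We still write $\beta$ for the image of $\beta$ in $A_4$.
\end{num}

\begin{prop}\label{prop:two}
There is a ring morphism $\iota\colon\Lambda_{(2)}\to A$ such that $\iota(t)=\beta$ and $\iota(\theta_n)=a_n$ for all $n$. It induces an isomorphism of ring spectra $\HL_{(2)}\simeq C$.
\end{prop}

\begin{proof}
\emph{Step 1: an operator on $A$.} The map $s_0\circ(\Psi-1)\colon\kw_{(2)}\to H$ kills $1$, so it is zero by \ref{num:spectra}. Using \eqref{eq:beta}, choose $\varphi\colon\kw_{(2)}\to\kw_{(2)}[4]$ with $\beta\varphi=\Psi-1$. It induces an $H$-linear map $C\to C[4]$, and hence $\W(k)_{(2)}$-linear maps $\varphi\colon A_{4n}\to A_{4n-4}$.

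\emph{Step 2: a torsion-free model.} Let $P=\ZZ_{(2)}[\beta,F_1,F_2,\dots]$ be a polynomial ring, with $\beta$ in degree $4$ and $F_n$ in degree $4n$. Put $F_0=1$ and $F(x)=\sum_nF_nx^{2n+1}$. Define a graded ring endomorphism $\Psi_P$ of $P$ by
$$
\Psi_P(\beta)=9\beta,\qquad\sum_n\Psi_P(F_n)x^{2n+1}=F(x)-\tfrac 13\beta F(x)^3.
$$
It is the identity modulo $\beta$, so we can put $\varphi_P=(\Psi_P-1)/\beta$. Consider the ring morphisms
$$
\pi\colon P\to\Lambda_{(2)},\quad\beta\mapsto t,\ F_n\mapsto\theta_n,
\qquad\qquad
\ev\colon P\to A,\quad\beta\mapsto\beta,\ F_n\mapsto a_n.
$$
By Lemma \ref{lm:Lambda}, $\pi$ is surjective and $\pi\circ\varphi_P=D\circ\pi$. We claim that
\begin{equation}\label{eq:commute}
\ev\circ\varphi_P=\varphi\circ\ev.
\end{equation}

It suffices to check this on a monomial $\beta^jF_{n_1}\cdots F_{n_r}$. Put $G=\beta^ju_1\cdots u_r$, and define the polynomial $G'\in\ZZ_{(2)}[\beta,u_1,\dots,u_r]$ by
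$$
\beta G'=(9\beta)^j\prod_{l=1}^r\big(u_l-\tfrac 13\beta u_l^3\big)-G.
$$
Substitute $u_l=F(x_l)$. By the definition of $\Psi_P$, the coefficient of $x_1^{2n_1+1}\cdots x_r^{2n_r+1}$ in $G'$ is then $\varphi_P(\beta^jF_{n_1}\cdots F_{n_r})$.

Now view $G$ and $G'$ in $\kw_{(2)}^*((\HP^N)^r)$, for $N$ large. By \eqref{eq:Adams}, $\beta\varphi(G)=\beta G'$. This ring is free over $\W(k)_{(2)}[\beta]$, so $\varphi(G)=G'$. Map this equality to $C^*((\HP^N)^r)$ and expand it by means of \eqref{eq:a}. There $\varphi$ acts coefficientwise, because it is $H$-linear and the $x_l$ come from $H$. Thus the coefficient of $x_1^{2n_1+1}\cdots x_r^{2n_r+1}$ in $G'$ is $\varphi(\beta^ja_{n_1}\cdots a_{n_r})$. This proves \eqref{eq:commute}.

\emph{Step 3: conclusion.} Let $y\in P_{4n}$. The element $\varphi_P^n(y)$ of $P_0=\ZZ_{(2)}$ equals $D^n(\pi(y))$. Hence
\begin{equation}\label{eq:detect}
\varphi^n(\ev(y))=D^n(\pi(y))\cdot 1\quad\text{in }A_0=\W(k)_{(2)}.
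\end{equation}
If $\pi(y)=t_n$, the right side is a unit, by Lemma \ref{lm:Lambda}(2). So $\varphi^n\colon A_{4n}\to A_0$ is a surjection between free modules of rank one, and is therefore bijective. Then \eqref{eq:detect} shows that $\ev$ vanishes on the kernel of $\pi$. This defines $\iota$. Moreover $\varphi^n(\iota(t_n))$ is a unit, so $\iota(t_n)$ is a basis of $A_{4n}$.

The elements $\iota(t_n)$ define a morphism of $H$-modules $\HL_{(2)}\to C$, which is an isomorphism by Lemma \ref{lm:free}. It is multiplicative because $\iota$ and $H\to C$ are.
\end{proof}

\subsection{Odd primes}

This subsection is topological. Put $R=\ZZ[1/2]$, let $E=ko[1/2]$ be connective real K-theory with $2$ inverted, and choose $\beta$ with $\pi_*E=R[\beta]$. The following is a form of Adams' integrality theorem \cite{Ada61}. We include a proof, as we need the product formula with its torsion.

\begin{prop}\label{prop:odd}
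There are classes $s_n\in\rH^{4n}(E;R)$ such that $s_n(\beta^n)=\mu_n$ and such that the pullback of $s_n$ along the product $E\otimes E\to E$ is
$$
\sum_{i+j=n}\frac{\mu_n}{\mu_i\mu_j}\,s_i\times s_j.
$$
\end{prop}

\begin{proof}
Identify $\rH_*(E;\QQ)=\QQ[\beta]$ with $\QQ[t]$, and let $p=2r+1$ be a prime. The ring spectrum $E_{(p)}$ is free over the Adams summand $\ell$ on $1,\beta,\dots,\beta^{r-1}$, and $\beta^r$ generates $\pi_{4r}\ell$. The Hurewicz image of this generator is $p$ times a generator of $\rH_{4r}(\ell;\ZZ_{(p)})$. From the homology of $\ell$ (see \cite[Part III, \S 16]{Ada74}), we get
$$
\rH_*(E;\FF_p)=\FF_p[\beta]/(\beta^r)\otimes\FF_p[\xi_1,\xi_2,\dots]\otimes\textstyle\bigwedge(\tau_2,\tau_3,\dots).
$$
Here $\xi_1$ has degree $4r$, and the generators can be chosen so that the Bockstein sends $\tau_i$ to $\xi_i$ and kills the others.

The Bockstein homology is thus $\FF_p[\beta,\xi_1]/(\beta^r)$. It has the same dimension as $\QQ[t]$ in each degree. So the $p$-primary torsion of $\rH_*(E;R)$ is killed by $p$, and the Bockstein homology is the reduction modulo $p$ of the torsion-free quotient. By Nakayama's lemma, this quotient becomes $\ZZ_{(p)}[t,t^r/p]=\Lambda_{(p)}$ after localization at $p$. Varying $p$, we obtain a ring morphism
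$$
\lambda\colon\rH_*(E;R)\longrightarrow\Lambda\otimes R.
$$
Killing $\xi_i$ and $\tau_i$ for $i\geq 2$ gives a ring morphism
$$
\lambda_p\colon\rH_*(E;\FF_p)\longrightarrow\FF_p[\beta,\xi_1]/(\beta^r)=\Lambda/p.
$$
On Bockstein cycles, it is the projection to the Bockstein homology. So $\lambda_p$ extends the reduction of $\lambda$.

Let $Z$ be $E$ or $E\otimes E$. Each group $\rH_j(Z;R)$ is a finite sum of copies of $R$ and of groups $\FF_p$; for $E\otimes E$, this follows from the K\"unneth formula. By the universal coefficient theorem, a class in $\rH^j(Z;R)$ is then the same thing as a linear form $\rH_j(Z;R)\to R$ together with, for each odd $p$, an extension of its reduction to a linear form on $\rH_j(Z;\FF_p)$. Let $s_n$ be the class given by the coefficients of $t_n$ in $\lambda$ and in the $\lambda_p$. The product formula holds because $\lambda$ and the $\lambda_p$ are ring morphisms.
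\end{proof}

\subsection{Construction and explicit formulas}

\begin{thm}\label{thm:borel}
There is a morphism of ring spectra $\bo=\sum_ns_nt_n\colon\kw\to\HL$, compatible with extension of the base field, such that $\bo(\beta)=t$ and $\bo(u)=\Theta(x)$.
\end{thm}

\begin{proof}
By base change, we may assume that $k$ is a prime field. Proposition \ref{prop:two} gives a ring morphism $\kw\to C\simeq\HL_{(2)}$ with the two required properties. If $k$ is finite, then $4\W(k)=0$, so $\HW=\HW_{(2)}$ and we are done.

Let $k=\QQ$. Real realization is a symmetric monoidal equivalence from $\SH(\QQ)[1/2,\eta^{-1}]$ to topological spectra with $2$ inverted \cite{Bac}. It sends $\KW[1/2]$ to the ring spectrum $KO[1/2]$ (\cite[\S 3]{BH}; see also \cite[\S 4]{Ron}). Looking at homotopy groups, we see that it sends $\kw[1/2]$ to $E$, and $\HW[1/2]$ to the Eilenberg-MacLane spectrum of $R$. So Proposition \ref{prop:odd} gives a ring morphism $\kw\to\HL[1/2]$.

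Let $Z$ be $\kw$ or $\kw\otimes\kw$. Its rational homology lies in degrees divisible by $4$, so that $[Z,\HW_\QQ[4n-1]]=0$. The arithmetic square therefore gives
$$
[Z,\HW[4n]]=[Z,\HW_{(2)}[4n]]\times_{[Z,\HW_\QQ[4n]]}[Z,\HW[1/2][4n]].
$$
The $n$-th components of our two morphisms agree rationally, since both send $\beta^n$ to $\mu_n$. They glue to a map $s_n\colon\kw\to\HW[4n]$. The case $Z=\kw\otimes\kw$ shows that $\bo=\sum_ns_nt_n$ is multiplicative. Finally, the formulas for $\bo(1)$, $\bo(\beta)$ and $\bo(u)$ are equalities in free $\W(k)$-modules, so they can be checked after localization at $2$.
\end{proof}

By \ref{num:spectra}, the component $s_0$ is the truncation map. By \eqref{eq:range}, the $s_n$ are defined on $\W^i(X,L)$ for $i\leq 3$. The relation $\bo(\beta)=t$ gives
\begin{equation}\label{eq:shift}
s_n(\beta^ra)=\frac{\mu_n}{\mu_{n-r}}\,s_{n-r}(a),\qquad 0\leq r\leq n.
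\end{equation}

\begin{prop}\label{prop:explicit}
\begin{enumerate}
\item If $V$ is a symplectic bundle, with class $[V]\in\W^2(X)$, then
$$
s_n([V])=(-1)^n\frac{\mu_n}{4^n(2n+1)!}\,N_{2n+1}\big(b_1(V),\dots,b_{2n+1}(V)\big).
$$
The numerical coefficient is an odd integer.
\item If $V$ is a symmetric bundle, with class $[V]\in\W^0(X)$, then $s_n([V])$ is determined by the relation $s_n([V])\cdot x=s_n([V\otimes U])$ on $X\times\HP^1$.
\item If $M$ is a line bundle and $\tw M\in\W^0(X,M^{\otimes 2})$ is the class of its tautological form, then $s_n(\tw M)=0$ for $n>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On an affine scheme, a symplectic bundle of rank $2$ is a pullback of $U$. The splitting principle then gives $\bo([V])=\sum_l\Theta(b_1(U_l))$, and we take the coefficient of $t_n$. The last assertion was seen in the proof of Lemma \ref{lm:Lambda}.

(2) On $\HP^1$ we have $\bo(u)=x$, and $\bo$ is multiplicative.

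(3) We may assume that $M=\mathcal O(1)$ on $\PP^N$, with $N>4n$. Then $\sW(M^{\otimes 2})\simeq\sW$ and $\rH^{4n}(\PP^N,\sW)=0$ \cite{Fas}.
\end{proof}

\begin{rem}\label{rem:twisted}
These formulas also determine $s_n$ on forms with values in a line bundle $L$. Indeed, the Euler class of $L$ vanishes in Witt cohomology \cite[\S 7]{Ana20}. So pullback to the complement of the zero section of $L$, where $L$ is trivial, is injective.
\end{rem}

\section{Todd classes and GRR formulas}

\subsection{The formula for Witt groups}

We follow the usual method, which compares two systems of Thom classes (see \cite{Pan} and \cite[\S 2.2]{DF24}).

\begin{df}
The \emph{Todd class} of a virtual vector bundle $v$ on $X$ is
$$
\td(v)=\sum_{n\geq 0}\fA_n(v)\cdot t_n\in\HL^0(X),\qquad\fA_n(v)=\fA_n(p_1(v),\dots,p_n(v)).
$$
For $a\in\kw^i(X;L)$, we denote the coefficient of $t_n$ in $\td(v)\cdot\bo(a)$ by
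$$
S_n(a,v)=\sum_{j=0}^n\frac{\mu_n}{\mu_j\mu_{n-j}}\,\fA_j(v)\cdot s_{n-j}(a)\in\rH^{i+4n}(X,\sW(L)).
$$
\end{df}

By \eqref{eq:A} and \ref{num:classes}, we have $\td(v+v')=\td(v)\td(v')$ and $\td(U)=x/\Theta(x)$, and line bundles have Todd class $1$.

\begin{prop}\label{prop:todd}
For any virtual $\mathrm{SL}$-bundle $w$, one has
$$
\thom^{\HL}(w)=\td(w)\cdot\bo\big(\thom^{\kw}(w)\big).
$$
\end{prop}

\begin{proof}
As $\bo$ is a ring morphism, the classes $\bo(\thom^\kw(w))$ form a second $\mathrm{SL}$-orientation of $\HL$. So there is a unique unit $c(w)\in\HL^0(X)$ with $\thom^{\HL}(w)=c(w)\cdot\bo(\thom^\kw(w))$. It is multiplicative, compatible with pullbacks, and equal to $1$ on trivial bundles.

To show that $c(w)=\td(w)$, we may assume that $X$ is affine and, after adding a trivial bundle, that $w$ is a vector bundle. By \ref{num:classes}(2) we may assume that it has rank $2$, and then that it is the bundle $U$ on $\HP^N$. Pulling back the defining relation along the zero section, we get $x=c(U)\cdot\Theta(x)$. These relations are compatible for all $N$, and $x$ is not a zero divisor in $(\W(k)\otimes\Lambda)[[x]]$. Hence $c(U)=x/\Theta(x)=\td(U)$.
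\end{proof}

\begin{thm}[integral GRR formula]\label{thm:GRR}
Let $f\colon X\to Y$ be a proper morphism of relative dimension $d$, and let $L$ be a line bundle on $Y$. For every $i\in\ZZ$ and every $a\in\kw^i(X;\omega_f\otimes f^*L)$, one has
$$
\bo(f_*a)=f_*\big(\td(\tau_f)\cdot\bo(a)\big).
$$
Equivalently, $s_n(f_*a)=f_*S_n(a,\tau_f)$ in $\rH^{i-d+4n}(Y,\sW(L))$ for all $n\geq 0$.
\end{thm}

\begin{proof}
We use the notation of \ref{num:gysin}. Since line bundles have Todd class $1$, we have $\td(w_f)^{-1}=\td(\tau_f)$. The map $f_!$ commutes with $\bo$, so Proposition \ref{prop:todd} gives
$$
\bo(f_*a)=f_!\big(\bo(\thom^\kw(w_f))\cdot\bo(a)\big)=f_!\big(\thom^{\HL}(w_f)\cdot\td(\tau_f)\cdot\bo(a)\big)=f_*\big(\td(\tau_f)\cdot\bo(a)\big).
$$
The orientation of $\HL$ comes from $\HW$, so $f_*$ acts separately on the coefficients of the $t_n$.
\end{proof}

In view of \eqref{eq:range}, this proves Theorem \ref{thmi:GRR}.

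\subsection{The formula in Chow-Witt groups}

\begin{num}\label{num:CW}
There are four maps, which commute with proper pushforwards:
\begin{align*}
F&\colon\CHt^m(X,L)\to\CH^m(X), & \mathrm{hyp}&\colon\CH^m(X)\to\CHt^m(X,L),\\
w&\colon\CHt^m(X,L)\to\rH^m(X,\sW(L)), & \rho&\colon\rH^m(X,\sW(L))\to\CHt^m(X,L).
\end{align*}
Here $F$ is the forgetful map, $\mathrm{hyp}$ is the hyperbolic map, and $w$ inverts $\eta$. To define $\rho$, note that $\rH^m(X,\KMW_{m-1}(L))\to\rH^m(X,\sW(L))$ is bijective: the map of Rost-Schmid complexes is onto in degree $m-1$ and bijective in degrees $\geq m$. We let $\rho$ be the inverse map followed by multiplication by $-[-1]$. The relation $\eta[-1]=\tw{-1}-1$ gives
$$
(F,w)\big(\mathrm{hyp}(y)+\rho(z)\big)=(2y,2z),\qquad\mathrm{hyp}\circ F+\rho\circ w=2.
$$
In particular, $(F,w)$ is a rational isomorphism.

For $a\in\GW^i(X,L)$ with $i\leq 3$, and a virtual bundle $v$, define rational Chow-Witt classes by
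$$
(F,w)\big(\bo_t(a)\big)=\Big(\ch(a),\sum_n\frac{s_n(a)}{\mu_n}\Big),\qquad
(F,w)\big(\widetilde{\td}(v)\big)=\Big(\Td(v),\sum_n\frac{\fA_n(v)}{\mu_n}\Big).
$$
Here $\ch(a)$ is the Chern character of the underlying complex and $\Td$ is the classical Todd class. By \eqref{eq:shift}, $\bo_t(\beta a)=\bo_t(a)$, so $\bo_t$ extends to all $i$. For trivial $L$ and symplectic $v$, these are the Borel character and the Todd class computed in \cite[\S 4.2]{DF24}. Theorem \ref{thm:GRR} and the classical GRR formula now give the following.
\end{num}

\begin{cor}\label{cor:rational}
For every proper morphism $f\colon X\to Y$ and every $a\in\GW^i(X,\omega_f\otimes f^*L)$, one has $\bo_t(f_*a)=f_*\big(\widetilde{\td}(\tau_f)\cdot\bo_t(a)\big)$ in $\CHt^*(Y,L)_\QQ$.
\end{cor}

\begin{num}
To clear the denominators, recall from \cite{Pap} that $T_m\cdot(\ch(a)\Td(v))_m$ is given by a polynomial with integer coefficients in ranks and Chern classes. Let $\CT_m(a,v)\in\CH^m(X)$ be its value. For $m\geq 0$ and $a\in\GW^i(X,L)$ with $0\leq i\leq 3$, put
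$$
\CTt_m(a,v)=\mathrm{hyp}\big(\CT_m(a,v)\big)+\frac{T_m}{\mu_n}\,\rho\big(S_n(a,v)\big)\in\CHt^m(X,L).
$$
The second term is present only when $m=i+4n$; in that case $\mu_n$ divides $T_m$. We extend the definition to all $i$ by periodicity. By \ref{num:CW}, this class is an integral lift of the component of degree $m$ of $2T_m\cdot\widetilde{\td}(v)\cdot\bo_t(a)$.
\end{num}

\begin{thm}\label{thm:CW}
Assume that $k$ has characteristic zero. Let $f\colon X\to Y$ be a projective morphism of quasi-projective schemes, of relative dimension $d\geq 0$, and let $a\in\GW^i(X,\omega_f\otimes f^*L)$. Then, in $\CHt^m(Y,L)$,
$$
\frac{T_{m+d}}{T_m}\cdot\CTt_m(f_*a,0)=f_*\CTt_{m+d}(a,\tau_f).
$$
\end{thm}

\begin{proof}
The same identity with $\CT$ in place of $\CTt$ is \cite[Cor. 2.3]{Pap}. It accounts for the hyperbolic terms. For the others, assume $0\leq i\leq 3$ and write $f_*a=\beta^ra'$, where $a'$ has degree $i'\in\{0,1,2,3\}$ and $r\geq 0$. Then $m+d=i+4n$ if and only if $m=i'+4(n-r)$. In that case, Theorem \ref{thm:GRR} and \eqref{eq:shift} give
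$$
\frac{T_{m+d}}{\mu_n}\,f_*S_n(a,\tau_f)=\frac{T_{m+d}}{\mu_n}\,s_n(\beta^ra')=\frac{T_{m+d}}{T_m}\cdot\frac{T_m}{\mu_{n-r}}\,S_{n-r}(a',0).
$$
It remains to apply $\rho$.
\end{proof}

\begin{rem}
The factor $2$ in $2T_m$ cannot be dropped in general. Take $a=1$, $m=2$, and let $v$ be the universal bundle on an approximation of $\mathrm{BSL}_3$. Then $\CT_2(1,v)=c_2(v)$. This class does not lift to $\CHt^2$, since $\mathrm{Sq}^2(c_2)=c_3\neq 0$ modulo $2$ (see \cite{HW}).
\end{rem}

\section{The quadratic Hirzebruch-Riemann-Roch theorem}

\subsection{The integral formula}

\begin{num}
Let $X$ be proper of dimension $d=4n+i$, with $0\leq i\leq 3$, and let $g\colon X\to\Spec(k)$ be the projection. We write $\deg$ for $g_*\colon\rH^d(X,\sW(\omega_X))\to\W(k)$. The \emph{quadratic Euler characteristic} of $a\in\GW^i(X,\omega_X)$ is the element $\tilde\chi(a)\in\GW(k)$ such that
$$
g_*(a)=\tilde\chi(a)\cdot\beta^n.
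$$
Its rank is the Euler characteristic of the underlying complex.

An \emph{orientation} of $X$ is an isomorphism $M^{\otimes 2}\simeq\omega_X$. Given one, and a bundle $V$ which is symmetric if $i=0$ and symplectic if $i=2$, we put $\tilde\chi(X,V)=\tilde\chi([V]\cdot\tw M)$. This is the invariant of \cite[\S 4.3]{DF24}. With the sign conventions used there, its Witt class is that of the Serre duality form on $\rH^{d/2}(X,V\otimes M)$. The orientation identifies $\sW(\omega_X)$ with $\sW$, and then
\begin{equation}\label{eq:oriented}
s_j([V]\cdot\tw M)=s_j([V])
\end{equation}
by Proposition \ref{prop:explicit}(3).
\end{num}

\begin{thm}\label{thm:HRR}
For every $a\in\GW^i(X,\omega_X)$, one has $\mu_n\cdot\tilde\chi(a)=\deg S_n(a,T_X)$ in $\W(k)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:GRR} to $g$ and to the Witt class of $a$. The left side is $s_n(\tilde\chi(a)\beta^n)=\mu_n\tilde\chi(a)$, by \eqref{eq:shift}.
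\end{proof}

\begin{ex}\label{ex:low}
Let $X$ be oriented, and write $p_j=p_j(T_X)$ and $b_j=b_j(V)$. Proposition \ref{prop:explicit} gives the following identities in $\W(k)$:
\begin{align*}
d&=2: & \tilde\chi(X,V)&=\deg(b_1),\\
d&=4: & 24\,\tilde\chi(X,\mathcal O_X)&=\deg(p_1),\\
d&=6: & 24\,\tilde\chi(X,V)&=\deg(p_1b_1-b_1^3+3b_1b_2-3b_3),\\
d&=8: & 5760\,\tilde\chi(X,\mathcal O_X)&=\deg(7p_1^2-4p_2).
\end{align*}
For a K3 surface, the first one is the Witt part of the example in \cite[\S 4.3]{DF24}.

The second one has consequences which are invisible rationally. If $8\W(k)=0$, as for finite and $p$-adic fields, then $\deg(p_1)=0$ for every oriented fourfold. On the other hand, let $X$ be the Hilbert square of a K3 surface, with $M=\mathcal O_X$. Then $\rH^2(X,\mathcal O_X)$ has dimension one, so $\deg(p_1)$ is $24$ times a form of rank one. It is non-zero as soon as $k$ has level at least $8$, whether or not $k$ is formally real.
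\end{ex}

\subsection{Optimality of the denominators}

We begin with stable operations. Recall that $s_n(\beta^n)=\mu_n$.

\begin{prop}\label{prop:stable}
For every morphism $s\colon\kw\to\HW[4n]$, one has $s(\beta^n)\in\mu_n\W(k)$.
\end{prop}

\begin{proof}
Extend $s$ to an $\HW$-linear map $\bar s\colon\HW\otimes\kw\to\HW[4n]$. The class $u$ can be expanded in powers of $x$ before localizing at $2$, so the elements $a_j$ of \eqref{eq:a} come from $\pi_*(\HW\otimes\kw)$. By Lemma \ref{lm:Lambda}(1), $t_n$ is a polynomial in the $\theta_j$ with integer coefficients. Hence $\iota(t_n)$ lifts to some $y\in\pi_{4n}(\HW\otimes\kw)$. By Proposition \ref{prop:two}, $\beta^n-\mu_ny$ is killed by an odd integer. As $\W(k)$ has no odd torsion, $s(\beta^n)=\mu_n\bar s(y)$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $X$ be projective of dimension $d=4n+i$, with $0\leq i\leq 3$, and assume that $X$ has a rational point.
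\begin{enumerate}
\item Let $a$ run through the elements of $\GW^i(X,\omega_X)$ with $s_j(a)=0$ for all $j$. Then the Witt classes of the $\tilde\chi(a)$ are exactly the elements of $\W(k)$ killed by $2^{\nu(n)}$.
\item Assume that $i=2$ and that $X$ is oriented. Let $(V,V')$ run through the pairs of symplectic bundles with the same rank and the same Borel classes in $\CHt^*(X)$. Then the differences $\tilde\chi(X,V)-\tilde\chi(X,V')$ are exactly the elements of the ideal
$$
J=\{q\in\GW(k)\mid\operatorname{rk}(q)=0,\ 2^{\nu(n)}q=0\}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
An element of $\W(k)$ is killed by $\mu_n$ if and only if it is killed by $2^{\nu(n)}$. Let $o\colon\Spec(k)\to X$ be the rational point.

(1) One inclusion is Theorem \ref{thm:HRR}. Conversely, let $q\in\GW(k)$ have its Witt class killed by $\mu_n$, and put $a=\beta^no_*(q)$. Then $\tilde\chi(a)=q$. Theorem \ref{thm:GRR}, applied to $o$, gives $\bo(a)=t^no_*(q)=o_*(\mu_nq)\cdot t_n=0$.

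(2) Let $(V,V')$ be such a pair. The even Chern classes of a symplectic bundle are, up to sign, the images of its Borel classes, and the odd ones vanish rationally. So $\tilde\chi(X,V)$ and $\tilde\chi(X,V')$ have the same rank, by the classical HRR formula. By Proposition \ref{prop:explicit}(1), \eqref{eq:oriented} and point (1), their difference lies in $J$.

Conversely, let $q\in J$. Put $S=(\PP^1)^{\wedge d}$, and consider the collapse map
$$
c\colon X_+\longrightarrow X/(X-o)\simeq S.
$$
Let $\sigma$ be the suspension class in the reduced group $\GW^d(S)$, and let $a_q=q\beta^n\sigma$, a class in the reduced group $\GW^2(S)$. Both $c^*(\sigma)\cdot\tw M$ and $o_*(1)$ come from generators of the group $\GW^d(X,\omega_X)$ with support in $o$, which is free of rank one over $\GW(k)$. So there is a unit $\varepsilon\in\GW(k)$, independent of $q$, such that
\begin{equation}\label{eq:value}
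\tilde\chi\big(c^*(a_q)\cdot\tw M\big)=\varepsilon q.
\end{equation}

The functor $\GW^2$ is represented by $\ZZ\times\mathrm{BSp}$, and the Borel classes are cohomology classes of $\mathrm{BSp}$ \cite{PWb}. They are therefore defined for $a_q$, and they commute with $c^*$. For $j>0$, the class $b_j(a_q)$ lies in the reduced group
$$
\tilde\rH^{2j}(S,\KMW_{2j})=\rH^{2j-d}(\Spec(k),\KMW_{2j-d}).
$$
This group vanishes unless $j=2n+1$, in which case it is $\GW(k)$. Put $b=b_{2n+1}(a_q)$. The rank of $b$ is zero, because $q$ becomes zero over an algebraic closure of $k$.

To find the Witt class of $b$, we use Proposition \ref{prop:explicit}(1). That formula is additive in $V$, so it holds for virtual symplectic bundles. It applies to $a_q$, because $(\HP^1)^{2n+1}\to(\HP^1)^{\wedge(2n+1)}\simeq S$ is injective on reduced cohomology. As the lower Borel classes vanish, $N_{2n+1}$ takes the value $(2n+1)b$. Hence, in $\W(k)$,
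$$
(-1)^n\frac{\mu_n}{4^n(2n+1)!}\,(2n+1)\,b=s_n(a_q)=\mu_nq=0.
$$
The coefficient of $b$ is odd, so its Witt class vanishes. Thus $b=0$.

Write $c^*(a_q)=[V]-[V']$, with $V$ and $V'$ symplectic bundles on $X$. They have the same rank. The total Borel class of $c^*(a_q)$ is $1$, so they have the same Borel classes. By \eqref{eq:value}, $\tilde\chi(X,V)-\tilde\chi(X,V')=\varepsilon q$. Since $\varepsilon J=J$, this concludes the proof.
\end{proof}

\begin{ex}
Let $X$ be an abelian variety of dimension $4n+2$, with $n\geq 1$. Its tangent bundle is trivial, so it satisfies the assumptions of the HRR formula of \cite{DF24}. For $k=\QQ$, the ideal $J$ contains $\tw 2-\tw 1$, which has non-trivial discriminant. If $k$ has level $2^{\nu(n)}$ (such fields exist by a theorem of Pfister, see \cite{Lam}), then $\tw 1-\tw{-1}\in J$ has order exactly $2^{\nu(n)}$. Over such a field, if $m\cdot\tilde\chi(X,V)$ depends only on the rank and the Borel classes of $V$, then $2^{\nu(n)}$ divides $m$.
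\end{ex}

In dimension $4n$, the trivial bundle already forces the denominator. Its characteristic classes of positive degree vanish, so the next result applies to polynomial formulas involving any characteristic classes of $V$.

\begin{prop}\label{prop:4n}
Let $k=\RR$ and $n\geq 1$. Let $m$ be an integer, and let $Q\in\ZZ[p_1,\dots,p_n]$ be homogeneous of degree $4n$. Assume that $m\cdot\tilde\chi(X,\mathcal O_X)=\deg Q(T_X)$ in $\W(\RR)=\ZZ$ for every oriented projective $X$ of dimension $4n$. Then $\mu_n$ divides $m$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:HRR}, the polynomial $\mu_nQ-m\fA_n$ has degree zero on every such $X$. We show that it vanishes; Lemma \ref{lm:Lambda}(4) then gives the result. By Thom's triangularity argument for products \cite[\S 16]{MS}, it suffices to find, for each $j\geq 1$, an oriented projective $X_j$ of dimension $4j$ on which $\deg N_j(p_1,\dots,p_j)\neq 0$.

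For $j=1$, take the Hilbert square of a quartic surface (Example \ref{ex:low}). For $j\geq 2$, take the Grassmannian $\mathrm{Gr}(2,2j+2)$, whose canonical bundle $\mathcal O(-2j-2)$ is a square. Let $\mathcal S$ be the tautological subbundle and $e$ the Euler class of $\mathcal S^\vee$. The tangent bundle has class $(2j+2)\mathcal S^\vee-\mathcal S^\vee\otimes\mathcal S$. We have $p(\mathcal S^\vee)=1+e^2$ and $p(\mathcal S^\vee\otimes\mathcal S)=1+4e^2$, by Levine's formulas for bundles of rank $2$ \cite{Lev}. So $N_j=(2j+2-4^j)\,e^{2j}$. Finally $\deg(e^{2j})=\pm 1$, since $2j$ general sections of $\mathcal S^\vee$ vanish transversally at a single rational point.
\end{proof}

\end{document}
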